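\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\let\P\relax \DeclareMathOperator{\P}{P}
\let\Re\relax \DeclareMathOperator{\Re}{Re}
\let\Im\relax \DeclareMathOperator{\Im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The limit function of group Russian roulette}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In group Russian roulette, $n$ people fire simultaneously, each at a uniformly
chosen other person, and the survivors repeat this until at most one is left.
The probability $p_n$ that nobody is left is known to approach $f(\log n)$ for
a continuous function $f$ of period~1, and computer calculations have shown
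that $f$ is not constant. We prove that $f$ is holomorphic in the strip
$|\Im x|<\pi/2$ and cannot be continued across any point of its boundary. In
particular, we obtain a proof of non-convergence without numerical
computation. We also expand $p_n$ to all orders in $1/n$, and show that
$1/n$ is the exact rate of approach to $f(\log n)$.
\end{abstract}

\maketitle

\section{Introduction and main result}

The following game is known from Winkler's puzzle book~\cite{Winkler} as group
Russian roulette. In each round, every living player picks one of the other
living players uniformly at random, independently of the rest, and all players
who have been picked are shot dead. The game stops when fewer than two players
remain. Let $p_n$ be the probability that a game with $n$ players has no
survivor. If $S_n$ denotes the number of players left after the first round,
then $p_0=1$, $p_1=0$ and
\begin{equation}\label{recursion}
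 p_n=\E p_{S_n}\qquad(n\geq2).
\end{equation}

A round reduces a large population by a factor close to $e$, so it is natural
to view $p_n$ as a function of $\log n$. Van de Brug, Kager and
Meester~\cite{BKM} proved that $p_n-f(\log n)\to0$ for a continuous function $f$
of period~1, with $\sup f\geq0.515428$ and $\inf f\leq0.477449$. Their theorem
gives no rate of convergence and no regularity beyond continuity, and the fact
that $f$ is not constant rests on a computation of $p_n$ for $n\leq6000$. We
determine the rate, all correction terms, and the exact domain of holomorphy
of~$f$:

\begin{theorem}\label{thm:main}
There is a function $f$ of period~1, holomorphic in the strip $|\Im x|<\pi/2$
and real on the real axis, with the following properties.
\begin{enumerate}
\item There are real polynomials $P_j$ of degree at most $2j$, with $P_0=1$,
such that the functions $f_j=P_j(d/dx)f$ satisfy, for every $N\geq1$,
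\begin{equation}\label{expansion}
 p_n=\sum_{j=0}^{N-1}\frac{f_j(\log n)}{n^j}+O(n^{-N}).
\end{equation}
The first correction is $f_1=\frac12f'-\frac{e-2}{2(e-1)}f''$.
\item The lines $\Im x=\pm\pi/2$ form a natural boundary: $f$ has no analytic
continuation across any of their points.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
The sequence $(p_n)$ does not converge. Moreover,
\[
 0<\limsup_{n\to\infty}n\,|p_n-f(\log n)|<\infty
 \qquad\text{and}\qquad
 \limsup_{k\to\infty}|\hat f(k)|^{1/k}=e^{-\pi^2},
\]
where $\hat f(k)=\int_0^1f(x)e^{-2\pi ikx}\,dx$.
\end{corollary}

Indeed, by (2) the function $f$ is not constant, so $f_1$ is not identically
zero, because $P_1(2\pi ik)\neq0$ for $k\neq0$. The first two claims now follow
from (1), since $\{\log n\colon n\geq n_0\}$ is dense modulo~1 for every $n_0$.
The last claim says that $\pi/2$ is the half-width of the largest strip in
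which $f$ is holomorphic.

The sequence $1-p_n$ was introduced by Lampert and Slater~\cite{LS}, and
Calkin, Canfield and Wilf~\cite{CCW} proved that it oscillates. The sharpest
numerical bounds we know of are those of Cator and Don~\cite{CD}:
\[
 0.4702<\inf f<0.4714,\qquad 0.5227<\sup f<0.5237.
\]
The proofs of non-convergence in \cite{CCW,BKM,CD} all compute a long initial
segment of the sequence and show that its oscillations persist. Our proof uses
nothing about the values of $p_n$ except that $p_0\neq p_1$. On the other hand,
it does not improve the numerical bounds just quoted.

For a general class of stochastically monotone elimination processes, Janson,
Lavault and Louchard~\cite{JLL} obtained periodic limit functions that are
locally Lipschitz. If players are eliminated independently, by coin tosses,
then the limit function can be written down explicitly~\cite{ESS}. For the
periodic functions that come from iterating a polynomial, analyticity and
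non-constancy have been related to the Julia set, see \cite{CG,DGV}. These
last two situations offer an exact formula or an exact composition rule. The
dependence between the players denies us both, and we now describe what takes
their place.

We study $M(z)=\sum_{n\geq0}p_nz^{-n-1}$ with the help of the map
\[
 R(w)=1+ew\log w.
\]
This map sends $[0,1]$ two-to-one onto itself, and its critical point has the
orbit $1/e\mapsto0\mapsto1\mapsto1$. We show that $M$ is holomorphic outside
$[0,1]$, and that its singularity at a point $w$ is obtained from its
singularity at $R(w)$ by an invertible Volterra operator. At the fixed point~1,
where $R'(1)=e$, this relation can be reduced to an exact scaling law. That
gives $f$ and the expansion. If $f$ could be continued across a boundary point,
then certain bands of frequencies would be missing from the singularities of
$M$. The dynamics of $R$ spreads these bands until they cover all frequencies,
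and this forces $M$ to be regular at $1/e$. We then deduce that $M$ is so tame
at $0$ that the sequence $(p_n)$ must be constant.

Several of the tools have classical origins. The passage from $M$ to $p_n$ is
singularity analysis in the manner of Flajolet and Odlyzko~\cite{FO}. Volterra
operators acting modulo holomorphic functions are an elementary case of the
microdifferential operators of~\cite{SKK}. Our missing bands are modelled on
Ostrowski's theory of gaps and overconvergence, and on analytic wave front sets
with a large parameter~\cite{Sjostrand}. We prove all we need about these
notions.

Section~\ref{sec:prelims} derives the relation between $M$ and $M\circ R$.
Parts (1) and (2) of Theorem~\ref{thm:main} are proved in Sections
\ref{sec:periodicity} and~\ref{sec:boundary}, respectively.

\section{Generating functions and Volterra operators}\label{sec:prelims}

In this section $(p_n)$ may be any real solution of~\eqref{recursion}. Every
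solution is bounded, because $S_n<n$ for $n\geq2$. We set $S_0=0$ and $S_1=1$,
so that \eqref{recursion} holds for all $n\geq0$.

\subsection{One shooting round}

Let $c_n=(n-1)^n/n!$, so that $c_0=1$, $c_1=0$ and $0\leq c_n\leq e^n$. Let
$T(u)$ be the solution of $Te^{-T}=u$ with $T(0)=0$. It is holomorphic on
$\C\setminus[1/e,\infty)$, see~\cite{Lambert}, and Lagrange inversion gives
\[
 C(u):=\sum_{n\geq0}c_nu^n=\frac{e^{-T(u)}}{1-T(u)}.
\]
A given set of $k$ players survives when everybody aims outside it. Hence, for
$n\geq2$ and $0\leq k\leq n$,
\begin{equation}\label{moments}
 \E\binom{S_n}{k}=\binom nk\frac{(n-k)^k(n-k-1)^{n-k}}{(n-1)^n}.
\end{equation}
Equivalently, $c_n\E\binom{S_n}k=c_{n-k}(n-k)^k/k!$, and in this form the
identity also holds for $n=0,1$. Multiplying by $t^n(z-1)^k$ and summing, we
get
\begin{equation}\label{gf}
 \sum_{n\geq0}c_nt^n\E z^{S_n}=C\bigl(te^{t(z-1)}\bigr)
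\end{equation}
for small $t$. The left side is holomorphic for $|t|\max(1,|z|)<1/e$.

We shall need some properties of the function $\Psi(\eta)=C(e^{-1-\eta})$,
which is holomorphic outside the half-lines $(-\infty,0]+2\pi i\Z$. Write
$\chi(x)=x-1-\log x$.

\begin{lemma}\label{lem:Psi}
\leavevmode
\begin{enumerate}
\item The restriction of $\Psi$ to the strip $0<\Im\eta<2\pi$ extends
holomorphically to the complement $\Omega$ of the two half-lines $[0,\infty)$
and $2\pi i+[0,\infty)$. The extension equals $e^\omega/(1+\omega)$, where
$\omega\in\C\setminus(-\infty,0]$ solves $\omega+\log\omega=i\pi-1-\eta$.
\item There are holomorphic functions $\gamma_0,\gamma_1,\gamma_2$ on the strip
$|\Im\eta|<\pi$, with $\gamma_0(0)\gamma_2(0)\neq0$, such that
$\Psi(\eta)=\gamma_0(\eta)\eta^{-1/2}+\gamma_1(\eta)$ in this strip cut along
$(-\infty,0]$, and such that the image of the measure $e^x\,dx$ on $(0,\infty)$
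under $\chi$ is $\gamma_2(\eta)\eta^{-1/2}\,d\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the upper half-plane $\chi'$ has positive imaginary part, so $\chi$ is
injective there. Its boundary values show that the image is
$\{\Im\eta>-\pi\}\setminus[0,\infty)$. Put $\omega=-x$ and reflect in the
positive $\omega$-axis. It follows that $\omega+\log\omega$ maps
$\C\setminus(-\infty,0]$ conformally onto the complement of the half-lines
$\pm i\pi+(-\infty,-1]$. Thus $\omega(\eta)$ is holomorphic on $\Omega$. It
satisfies $-\omega e^\omega=e^{-1-\eta}$ and tends to $0$ as
$\Re\eta\to+\infty$ in the strip, so $-\omega=T(e^{-1-\eta})$ in the strip.
This proves (1).

Next let $y=\chi(x)^{1/2}$, with $y>0$ for $0<x<1$. This function maps the
positive axis bijectively onto the real axis, the upper half-plane onto
$\{\Im y<0,\ \Im y^2>-\pi\}$, and the lower half-plane onto the mirror image of
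that set. Its inverse $x(y)=1-\sqrt2\,y+\cdots$ is therefore holomorphic on
$\{|\Im y^2|<\pi\}$. On this set, the only singularity of each of the functions
\[
 \frac{e^{-x(y)}}{1-x(y)}\qquad\text{and}\qquad\frac{x(y)e^{x(y)}}{1-x(y)}
\]
is a simple pole at $0$. The first function, taken at $y=\eta^{1/2}$, is
$\Psi(\eta)$. Twice the odd part of the second is the density of the image
measure. Splitting into odd and even parts gives (2).
\end{proof}

We now introduce, for $|z|>1$ and $|w|>1$, the series
\[
 M(z)=\sum_{n\geq0}p_nz^{-n-1},\qquad B(w)=\sum_{n\geq2}c_np_n(ew)^{-n}.
\]
With $t=1/(ew)$, the right side of~\eqref{gf} becomes $\Psi(\eta)$, where
\begin{equation}\label{eta}
 \eta=\log w+\frac{1-z}{ew}=\frac{R(w)-z}{ew}.
\end{equation}
For $w\notin[0,1]$ this is a holomorphic function of $z$ near $z=1$. Let
$\Phi(w,z)$ be its analytic continuation along the segment from $1$ to $z$. The
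set of pairs $(w,z)$ for which this continuation exists is open, and $\Phi$ is
holomorphic on it.

Since $\frac1{2\pi i}\oint M(z)z^n\,dz=p_n$, equations \eqref{recursion}
and~\eqref{gf} give, for large $w$,
\begin{equation}\label{B}
 p_0+B(w)=\frac1{2\pi i}\oint M(z)\,C\Bigl(\frac z{ew}\Bigr)\,dz
 =\frac1{2\pi i}\oint M(z)\,\Phi(w,z)\,dz.
\end{equation}
Conversely, $1/c_n=(n-1)\int_0^\infty x^ne^{-(n-1)x}\,dx$ for $n\geq2$. Hence
\begin{equation}\label{H}
 H(w):=\int_0^\infty B\bigl(we^{\chi(x)}\bigr)e^x\,dx
 =\int_0^\infty B(we^\eta)\gamma_2(\eta)\eta^{-1/2}\,d\eta
\end{equation}
equals $\sum_{n\geq2}p_nw^{-n}/(n-1)$, and therefore
\begin{equation}\label{MfromH}
 M(w)=\frac{p_0}w+\frac{p_1}{w^2}-\frac{(wH(w))'}{w}.
\end{equation}

\subsection{Continuation to the slit plane}

Define $g(z)\geq0$ by $\cosh g(z)=|z|+|z-1|$. This is the Green function of
$\C\setminus[0,1]$ with pole at infinity. It is continuous on $\C$, harmonic
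outside $[0,1]$, and its sublevel sets are filled ellipses.

\begin{lemma}\label{lem:expanding}
There is a $\lambda>1$ such that $g(1+ese^s)\geq\lambda g(e^s)$ whenever
$\Re s\leq0$ and $|\Im s|\leq2\pi$. Furthermore, for every open interval
$I\subset(0,1)$ there is an $n\geq0$ such that the iterate $R^n$ is a
diffeomorphism on $I$ and $1/e\in R^n(I)$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\theta=\Im s\geq0$. If $0<\theta<2\pi$ and
$se^s$ is real, then $\theta\neq\pi$, $\Re s=-\theta\cot\theta$ and
$se^s=-\theta e^{-\theta\cot\theta}/\sin\theta$. This number is less than
$-1/e$ for $\theta<\pi$ and positive for $\theta>\pi$. So
$1+ese^s\notin[0,1]$, and $g(1+ese^s)-\lambda g(e^s)$ is harmonic in the open
half-strip. It tends to $0$ as $\Re s\to-\infty$, and it is nonnegative on the
horizontal sides, where $g(e^s)=0$. For $s=i\theta$ we have
$|1+ese^s|^2=1-2e\theta\sin\theta+e^2\theta^2\geq1$, so that
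\[
 \cosh g(1+ese^s)-1\geq e\theta\geq e\,|e^s-1|=e\bigl(\cosh g(e^s)-1\bigr).
\]
As $g(e^{i\theta})$ is bounded, this gives the desired inequality on the
vertical side, for some $\lambda>1$. The minimum principle proves the first
claim.

For $0<x<1$ we have $g(x+iy)\sim|y|/\sqrt{x(1-x)}$ as $y\to0$. Hence, away from
$1/e$, the map $R$ expands the metric $dx/\sqrt{x(1-x)}$ by a factor of at
least $\lambda$. The interval $(0,1)$ has finite length in this metric, so the
images of $I$ cannot all avoid $1/e$. Take the least $n$ with $1/e\in R^n(I)$.
\end{proof}

\begin{proposition}\label{prop:slit}
The functions $M$, $B$ and $H$ extend holomorphically to $\C\setminus[0,1]$.
Equations \eqref{B}, \eqref{H} and~\eqref{MfromH} hold on this set, with the
contours in~\eqref{B} taken sufficiently tightly around $[0,1]$.
\end{proposition}

\begin{proof}
For $\rho>0$ let $K_\rho=\{z\colon|z|\leq1,\ g(z)\leq\rho\}$. This is a convex
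set containing $[0,1]$, and for large $\rho$ it is the closed unit disc.
Suppose that $M$ is holomorphic outside $K_\rho$, and let
$w\notin K_{\rho/\lambda}$. We claim that $\Phi(w,z)$ is defined for all
$z\in K_\rho$.

If $|w|>1$, this follows from~\eqref{gf}. If $|w|\leq1$, choose $\log w$ with
imaginary part in $(0,2\pi)$. As $z$ moves along a segment starting at $1$, the
point $\eta$ of~\eqref{eta} moves along a segment starting at $\log w$, where
$\Re\log w\leq0$. If the latter segment leaves the strip $0<\Im\eta<2\pi$ at a
point with positive real part, then it stays in the right half-plane, where
$\Psi$ is holomorphic. If it leaves at a point with negative real part, then it
stays in $\Omega$, and Lemma~\ref{lem:Psi}(1) applies. So the only
obstructions are $\eta=0$ and $\eta=2\pi i$. They correspond to $z=1+ese^s$
with $s=\log w$ and $s=\log w-2\pi i$. At these two points
$g(z)\geq\lambda g(w)>\rho$ by Lemma~\ref{lem:expanding}, so they lie outside
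the convex set $K_\rho$. This proves the claim.

The last integral in~\eqref{B}, taken tightly around $K_\rho$, thus continues
$B$ to the complement of $K_{\rho/\lambda}$. This complement contains the ray
$\{rw\colon r\geq1\}$ along with $w$, and $B(w)=O(|w|^{-2})$ at infinity. So
\eqref{H} and~\eqref{MfromH} continue $H$ and $M$ to the same set. Iterating
this step shrinks $K_\rho$ to $[0,1]$, and the identities persist by analytic
continuation.
\end{proof}

\subsection{Volterra operators}

A \emph{cut disc} at a real point $x_0$ is an open disc with centre $x_0$ from
which we have removed the closed lower half, the closed upper half, or a closed
real radius. We consider holomorphic functions on a cut disc, and we shrink the
disc whenever this is convenient. Such a function $u$ is \emph{regular at}
$x_0$ if it extends holomorphically to a full neighbourhood of $x_0$. We write
$u\equiv v$ if $u-v$ is regular at $x_0$.

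Choose a base point $b$ on the axis of symmetry of the cut disc, close to
$x_0$. The cut disc is star-shaped about $b$. Given functions $a$, $k$ and
$\alpha$ that are holomorphic near $x_0$ or $(x_0,x_0)$, we define
\begin{align*}
 Vu(x)&=a(x)u(x)+\int_b^xk(x,y)u(y)\,dy,\\
 J_\alpha u(x)&=\int_b^x\alpha(x,y)(x-y)^{-1/2}u(y)\,dy,
\end{align*}
where the branch of the root is fixed by choosing a square root of $x_0-b$. We
call $V=(a,k)$ a \emph{Volterra operator} with \emph{leading coefficient} $a$,
and we call it \emph{elliptic} if $a(x_0)\neq0$. Moving $b$ changes $Vu$ and
$J_\alpha u$ by regular functions, and both operators preserve regularity. They
therefore act on equivalence classes, as does $\partial=d/dx$. A holomorphic
change of variable that preserves the real axis turns each of the two types
into an operator of the same type. It preserves the value $a(x_0)$ and the
condition $\alpha(x_0,x_0)\neq0$.

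\begin{lemma}\label{lem:volterra}
\leavevmode
\begin{enumerate}
\item Volterra operators form an algebra in which leading coefficients
multiply, and the elliptic operators are invertible in it.
\item $\partial J_\alpha J_\beta$ is a Volterra operator with leading
coefficient $\pi\alpha(x,x)\beta(x,x)$. In particular,
$\partial J_1J_1\equiv\pi$.
\item $J_\beta\equiv VJ_1$ for a Volterra operator $V$ with leading coefficient
$\beta(x,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Fubini's theorem, the product of $(a,k)$ and $(\tilde a,\tilde k)$ has
leading coefficient $a\tilde a$ and kernel
\[
 a(x)\tilde k(x,y)+k(x,y)\tilde a(y)+\int_y^xk(x,v)\tilde k(v,y)\,dv.
\]
Hence the pairs that are bounded and holomorphic for $|x-x_0|,|y-x_0|<r$ form a
Banach algebra with the norm
\begin{equation}\label{norm}
 \|(a,k)\|=\sup|a|+2r\sup|k|.
\end{equation}
If $V$ is elliptic, then $\|V-a(x_0)\|<|a(x_0)|$ for small $r$, and the Neumann
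series inverts $V$. This proves (1).

Again by Fubini's theorem, $J_\alpha J_\beta u(x)=\int_b^xk(x,y)u(y)\,dy$ with
\[
 k(x,y)=\int_0^1\alpha\bigl(x,y+t(x-y)\bigr)\,\beta\bigl(y+t(x-y),y\bigr)
 \frac{dt}{\sqrt{t(1-t)}}.
\]
This kernel is holomorphic and $k(x,x)=\pi\alpha(x,x)\beta(x,x)$.
Differentiation gives (2). Integration by parts shows that
$J_\beta J_1\partial$ is a Volterra operator with leading coefficient
$\pi\beta(x,x)$, and also that $\partial J_1\equiv J_1\partial$. Thus
$\pi J_\beta\equiv J_\beta\partial J_1J_1\equiv(J_\beta J_1\partial)J_1$, which
is (3).
\end{proof}

\subsection{The local equation}

At a point $w_0\in(0,1)$ we use the upper half-disc, and at $w_0=1$ the disc
cut along its left radius. Near such a point, $R$ maps the cut disc into a cut
disc at $R(w_0)$ that is disjoint from $[0,1]$. For $w_0=1/e$ this is a disc at
$0$ cut along its right radius.

\begin{lemma}\label{lem:local}
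At every $w_0\in(0,1]$ we have $H\equiv J_\alpha B$ and
\begin{equation}\label{localB}
 B(w)\equiv\int_b^{R(w)}\beta(w,z)\bigl(R(w)-z\bigr)^{-1/2}M(z)\,dz,
\end{equation}
where $b$ is a base point for the cut disc at $R(w_0)$. The kernels $\alpha$
and $\beta$ are holomorphic and nonzero near $(w_0,w_0)$ and $(w_0,R(w_0))$,
respectively, and they do not depend on the solution $(p_n)$.
\end{lemma}

\begin{proof}
In the second integral in~\eqref{H}, the range $\eta>\log(3/w_0)$ contributes a
regular function. The remaining part equals
\[
 \int_w^{3w/w_0}B(v)\,\gamma_2\Bigl(\log\frac vw\Bigr)
 \Bigl(\log\frac vw\Bigr)^{-1/2}\frac{dv}v.
\]
Replace the path by two segments that meet at a base point of the cut disc at
$w_0$. The integral over the second segment is regular, and the integral over
the first is of the form $J_\alpha B$ with $\alpha(w_0,w_0)\neq0$.

Next let $\Gamma$ be the boundary of a thin neighbourhood
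$\{z\colon\operatorname{dist}(z,[0,1])<\delta\}$, and take the base point $b$
on $\Gamma$. If $\delta$ is small, $w$ is close to $w_0$ and $z$ lies on or
inside $\Gamma$, then $|\Im\eta|<\pi$ in~\eqref{eta}. By
Lemma~\ref{lem:Psi}(2),
\[
 \Phi(w,z)=\gamma_0(\eta)(ew)^{1/2}\bigl(R(w)-z\bigr)^{-1/2}+\gamma_1(\eta),
\]
with the branch of the root continued from $z=1$. This branch is single-valued
inside $\Gamma$ once we remove the segment from $b$ to $R(w)$, which does not
meet $[0,1]$. Deform the last contour in~\eqref{B} into $\Gamma$ together with
the two sides of that segment. The integral over $\Gamma$ is regular at $w_0$,
because $R(w)$ stays away from $\Gamma$. On the two sides of the segment the
terms $\gamma_1$ cancel and the other terms add up. This gives~\eqref{localB}
with $\beta=\pm(\pi i)^{-1}(ew)^{1/2}\gamma_0(\eta)$.
\end{proof}

\begin{proposition}\label{prop:local}
At every $w_0\in(0,1]\setminus\{1/e\}$ there is an elliptic Volterra operator
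$V$ such that
\begin{equation}\label{localeq}
 M\equiv V(M\circ R).
\end{equation}
For $w_0=1$, its leading coefficient takes the value $e$ at $1$.
\end{proposition}

\begin{proof}
Since $R'(w_0)\neq0$, we can substitute $z=R(v)$ in~\eqref{localB}. This gives
$B\equiv J_{\tilde\beta}(M\circ R)$ with $\tilde\beta(w_0,w_0)\neq0$. By
\eqref{MfromH},
$M\equiv-w^{-1}\partial J_{w\alpha}J_{\tilde\beta}(M\circ R)$, and
Lemma~\ref{lem:volterra}(2) yields~\eqref{localeq}. The operator $V=(a,k)$ is
the same for all solutions of~\eqref{recursion}. For the constant solution
$M(w)=1/(w-1)$, and at $w_0=1$ we obtain
\[
 \frac1{w-1}=\frac{a(w)}{R(w)-1}+O\Bigl(\log\frac1{w-1}\Bigr)
 \qquad\text{as }w\downarrow1.
\]
Hence $a(1)=R'(1)=e$.
\end{proof}

Since $M(\bar z)=\overline{M(z)}$, regularity of $M$ at a point of $(0,1)$
means the same from above as from below. Consequently,
\begin{equation}\label{transport}
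 M\text{ is regular at }w\iff M\text{ is regular at }R(w)
 \qquad(0<w<1,\ w\neq1/e).
\end{equation}

\section{Periodicity and asymptotic expansion}\label{sec:periodicity}

In this section we construct $f$ and prove Theorem~\ref{thm:main}(1). By
Koenigs' linearization theorem there is a holomorphic function $\kappa$ near
$1$, real on the real axis, with $\kappa(1)=0$, $\kappa'(1)=1$ and
$\kappa\circ R=e\kappa$. Put $U=M\circ\kappa^{-1}$. This function is defined on
a disc at $0$ cut along its left radius.

\begin{proposition}\label{prop:normal}
There are a Volterra operator $Q$ at $0$, with leading coefficient equal to $1$
at $0$, and a holomorphic function $m$ of period~1 on the strip $|\Im x|<\pi$,
such that
\[
 QU\equiv W,\qquad\text{where }W(s)=m(\log s)/s.
\]
\end{proposition}

\begin{proof}
Let $Du(s)=e\,u(es)$. In the coordinate $\kappa$, Proposition~\ref{prop:local}
says that $U\equiv LDU$ for a Volterra operator $L=(a,k)$ with $a(0)=1$. The
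conjugate $L_j=D^{-j}LD^j$ is the Volterra operator
\[
 \bigl(a(e^{-j}x),\;e^{-j}k(e^{-j}x,e^{-j}y)\bigr),
\]
so $\|L_j-1\|=O(e^{-j})$ in the norm~\eqref{norm}, for a fixed small $r$.
Therefore the limit $Q=\lim_{j\to\infty}L_j\cdots L_2L_1$ exists, and its
leading coefficient is $1$ at $0$. Conjugation by $D$ is a continuous
homomorphism that sends $L_j$ to $L_{j+1}$. Thus $D^{-1}(QL)D=Q$, and
\[
 DQU\equiv QLDU\equiv QU.
\]
Write $DQU-QU=\sum_{j\geq0}h_js^j$ and set
$W=QU-\sum_{j\geq0}h_js^j/(e^{j+1}-1)$. Then $DW=W$. This identity extends $W$
to $\C\setminus(-\infty,0]$ and shows that $m(x)=e^xW(e^x)$ has period~1.
\end{proof}

We call a function $u$ on the cut disc at $0$ \emph{admissible} if there are
holomorphic functions $m_j$ of period~1 on $|\Im x|<\pi$, and constants $d_j$
with $d_0=0$, such that for all $N\geq1$ and $\theta<\pi$,
\begin{equation}\label{admissible}
 u(s)=\sum_{j=0}^{N-1}s^{j-1}\bigl(m_j(\log s)+d_j\log s\bigr)
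 +O\bigl(|s|^{N-3/2}\bigr)
\end{equation}
as $s\to0$ with $|\arg s|\leq\theta$. We call $m_0$ the leading term of $u$.

\begin{lemma}\label{lem:admissible}
The function $u(s)=e^sM(e^s)$ is admissible with leading term $m$.
\end{lemma}

\begin{proof}
Regular functions are admissible with leading term $0$. Multiplication by a
regular function $a$ preserves admissibility and multiplies the leading term by
$a(0)$. A primitive of an admissible function is admissible with leading term
$0$. Indeed, for $j\geq1$ the function $s^{j-1}m_j(\log s)$ has the primitive
$s^j\tilde m_j(\log s)$, where
$\tilde m_j(x)=\int_0^\infty e^{-jy}m_j(x-y)\,dy$ is periodic. A primitive of
$m_0(\log s)/s$ is a multiple of $\log s$ plus a periodic function of $\log s$.
The logarithmic terms integrate explicitly, and a primitive of the remainder is
a constant plus $O(|s|^{N-1/2})$.

Now expand the kernel $k(s,y)$ of a Volterra operator in powers of $s$. If we
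stop before $s^N$, the resulting error in $\int_b^sk(s,y)W(y)\,dy$ is
$O(|s|^N\log(1/|s|))$, so this integral is admissible with leading term $0$.
Hence $U\equiv Q^{-1}W$ is admissible with leading term $m$. Finally,
$u(s)=e^sU(\kappa(e^s))$, and $\kappa(e^s)=se^{\varepsilon(s)}$ with
$\varepsilon$ holomorphic and $\varepsilon(0)=0$. The lemma follows by Taylor
expansion of $m_j(\log s+\varepsilon(s))$, as the $m_j$ and their derivatives
are bounded on closed substrips.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We have $p_n=\frac1{2\pi i}\oint M(w)w^n\,dw$. Fix a small $r>0$. By
Proposition~\ref{prop:slit}, we may let the contour consist of an arc of the
circle $|w|=e^{-r/\sqrt2}$ that passes through the negative axis, and the image
under $w=e^s$ of the path
\[
 \{|s|=1/n,\ |\arg s|\leq3\pi/4\}\cup\{1/n\leq|s|\leq r,\ \arg s=\pm3\pi/4\}.
\]
The first arc contributes an exponentially small amount. On the rest we
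integrate $e^{ns}u(s)$ and insert~\eqref{admissible}. The remainder contributes
$O(n^{1/2-N})$. In the other terms we extend the two rays to infinity, at an
exponentially small cost, and replace $s$ by $s/n$. The $j$th term then becomes
$n^{-j}f_j(\log n)$, where
\begin{equation}\label{hankel}
 f_j(x)=\frac1{2\pi i}\int_{\mathcal H}e^ss^{j-1}
 \bigl(m_j(\log s-x)+d_j\log s\bigr)\,ds
\end{equation}
and $\mathcal H$ is a Hankel contour around the negative axis. Here we have
used that $d_j\int_{\mathcal H}e^ss^{j-1}\,ds=0$ for all $j\geq0$. As $N$ is
arbitrary, this proves~\eqref{expansion}. Each $f_j$ has period~1. The rays of
$\mathcal H$ may be given arguments arbitrarily close to $\pm\pi/2$, so $f_j$
is holomorphic for $|\Im x|<\pi/2$. We put $f=f_0$. The coefficients in an
expansion of this kind are unique, by the density of $\log n$ modulo~1, and in
particular they are real on the real axis.

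It remains to express $f_j$ in terms of $f$. Let $X=eS_n/n-1$.
By~\eqref{moments}, every moment of $X$ has an asymptotic expansion in powers
of $1/n$, and
\[
 \E X=-\frac1{2n}+O(n^{-2}),\qquad \E X^2=\frac{e-2}n+O(n^{-2}).
\]
Changing the target of one player changes $S_n$ by at most $1$. The bounded
differences inequality~\cite{McDiarmid} thus gives
$\P(|S_n-\E S_n|\geq v)\leq2e^{-2v^2/n}$. Hence $\E|X|^k=O(n^{-k/2})$, and
$|X|\leq1/2$ outside an event of exponentially small probability. When
$|X|\leq1/2$, we have by~\eqref{expansion} and periodicity that
\[
 p_{S_n}=\sum_{i=0}^{N-1}\frac{e^i}{n^i}(1+X)^{-i}
 f_i\bigl(\log n+\log(1+X)\bigr)+O(n^{-N}).
\]
Expand in powers of $X$ with remainder $O(X^{2N})$, take expectations, and
compare the coefficients of $n^{-j}$ in~\eqref{recursion}. We find that
$(1-e^j)f_j$ is a real linear combination of the derivatives of order at most
$2(j-i)$ of the functions $f_i$ with $i<j$. By induction, $f_j=P_j(d/dx)f$ with
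$\deg P_j\leq2j$. For $j=1$ the relation reads
$(1-e)f_1=-\frac12f'+\frac{e-2}2(f''-f')$, which gives the stated formula.
\end{proof}

For later use, we invert the relation between $m$ and $f$. Write
$m(x)=\sum_k\hat m(k)e^{2\pi ikx}$, where
$\hat m(k)=O(e^{-(2\pi^2-\varepsilon)|k|})$ for every $\varepsilon>0$. By
\eqref{hankel} and Hankel's formula for the gamma function,
$f(x)=\sum_k\hat m(k)e^{-2\pi ikx}/\Gamma(1-2\pi ik)$. This series converges
absolutely for real $x$, and termwise integration gives
\begin{equation}\label{laplace}
 W(s)=\int_0^\infty e^{-sy}f(\log y)\,dy\qquad(s>0).
\end{equation}

\section{Non-convergence and the natural boundary}\label{sec:boundary}

\subsection{Main argument}

Part (2) of Theorem~\ref{thm:main} follows from three propositions.

\begin{proposition}\label{prop:one}
If $f$ can be continued analytically across a point of the lines
$\Im x=\pm\pi/2$, then $M$ is regular at $1/e$.
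\end{proposition}

\begin{proposition}\label{prop:two}
If $M$ is regular at $1/e$, then there are functions $\mu$ and $h$, holomorphic
near $0$, such that for small $z\notin[0,\infty)$,
\begin{equation}\label{tame}
 M(z)=\mu(z)\log(-z)+h(z).
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:three}
If \eqref{tame} holds, then the sequence $(p_n)$ is constant.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By the three propositions, a continuation of $f$ across a boundary point would
imply that $p_0=p_1$. But $p_0=1$ and $p_1=0$.
\end{proof}

The propositions are proved in Section~\ref{sec:proofs}. For the first one we
need the following preparation.

\subsection{Gaps}

Let $u$ be holomorphic on an upper half-disc at $x_0$, and let $\xi>0$. We call
$(x_0,\xi)$ a \emph{gap} of $u$ if there are numbers $0<\xi_-<\xi<\xi_+$, a
disc $\Delta$ with centre $x_0$, and holomorphic functions $u_1,u_2,\dotsc$ on
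$\Delta$ such that, as $\ell\to\infty$,
\begin{align}
 e^{-\ell}\log|u_\ell(z)|&\leq\xi_-\max(0,-\Im z)+o(1)
 &&\text{on }\Delta,\label{gap1}\\
 e^{-\ell}\log|u(z)-u_\ell(z)|&\leq-\xi_+\Im z+o(1)
 &&\text{on }\Delta\cap\{\Im z>0\},\label{gap2}
\end{align}
uniformly on compact subsets of these two sets. One may think of $u_\ell$ as
the part of $u$ with frequencies below $\xi_-e^\ell$, and of $u-u_\ell$ as the
part with frequencies above $\xi_+e^\ell$.

\begin{lemma}\label{lem:gaps}
\leavevmode
\begin{enumerate}
\item $(x_0,\xi)$ is a gap of $u$ if and only if $(x_0,e\xi)$ is.
\item If $V$ is a Volterra operator at $x_0$ and $v\equiv Vu$, then every gap
$(x_0,\xi)$ of $u$ is a gap of $v$.
\item Let $\varphi$ be holomorphic near $x_0$ and real on the real axis, with
$\varphi'(x_0)\neq0$. If $(\varphi(x_0),\xi)$ is a gap of $u$, then
$(x_0,|\varphi'(x_0)|\xi)$ is a gap of $u\circ\varphi$. If $\varphi'(x_0)<0$,
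we define $u$ below the real axis by $u(\bar z)=\overline{u(z)}$.
\item If $(x_0,\xi)$ is a gap of $u$ for every $\xi>0$, then $u$ is regular at
$x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), shift the index $\ell$. For (2), take the base point $b$ in $\Delta$
and use the functions $Vu_\ell+(v-Vu)$ on a disc of radius less than $\Im b$.
The bounds are preserved because $\Im y\geq\Im z$ for all $y$ on the segment
from $b$ to $z$. For (3), use $u_\ell\circ\varphi$ or
$\overline{u_\ell\circ\bar\varphi}$, according to the sign of $\varphi'(x_0)$,
and note that $\Im\varphi(z)/\Im z\to\varphi'(x_0)$ as $z\to x_0$.

For (4), call two sequences of functions \emph{close} if their difference is
$O(\exp(-ce^\ell))$ on some disc about $x_0$, for some $c>0$. This is an
equivalence relation. Suppose that $(u_\ell)$ and $(\tilde u_\ell)$ satisfy
\eqref{gap1} and~\eqref{gap2}, and that their intervals $(\xi_-,\xi_+)$
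intersect in $(\alpha,\beta)$, where $\alpha<\beta$. We claim that the two
sequences are close. Use \eqref{gap1} below and near the real axis, and
\eqref{gap2} above it. This shows that the subharmonic function
\[
 \psi_\ell(z)=e^{-\ell}\log|u_\ell(z)-\tilde u_\ell(z)|
 +\tfrac12(\alpha+\beta)\Im z
\]
is at most $-\frac12(\beta-\alpha)|\Im z|+o(1)$, uniformly on a closed disc of
some radius $2r$ about $x_0$. The mean of $|\Im z|$ over any circle of radius
$r$ is at least $2r/\pi$. Hence
$\psi_\ell(z)\leq-(\beta-\alpha)r/\pi+o(1)$ for $|z-x_0|\leq r$, and the claim
follows by restricting to a smaller disc.

Let $(u_\ell)$ be a sequence for the gap $(x_0,1)$. Then $(u_{\ell+1})$ is a
sequence for the gap $(x_0,e)$. Finitely many intervals $(\xi_-,\xi_+)$ form an
overlapping chain from $1$ to $e$, so these two sequences are close. Therefore
$u_\ell$ converges uniformly on a disc about $x_0$. By~\eqref{gap2}, the limit
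agrees with $u$ above the real axis.
\end{proof}

\begin{lemma}\label{lem:firstgap}
If $f$ can be continued across a point of the lines $\Im x=\pm\pi/2$, then
there are numbers $0<\xi_-<\xi_+$ such that $(s_0,\xi)$ is a gap of $W$ for all
$s_0<0$ and all $\xi\in(\xi_-,\xi_+)$.
\end{lemma}

\begin{proof}
The function $F(y)=f(\log y)$ is holomorphic for $\Re y>0$, bounded on each ray
from $0$ in this half-plane, and satisfies $F(ey)=F(y)$. As $f$ is real on the
real axis, we may assume that the given point lies on $\Im x=-\pi/2$. Then
there are $\xi_0>0$ and $0<\delta<\xi_0/2$ such that $F$ extends to a bounded
holomorphic function on the disc $|y+i\xi_0|<2\delta$. It extends, with the
same bound, to the dilate of this disc by $e^\ell$. Put
$\xi_\pm=\xi_0\pm\delta$ and $y_*=-i\xi_0-\delta$, and define the entire
functions
\[
 W_\ell(s)=\int_0^{e^\ell y_*}e^{-sy}F(y)\,dy,
\]
where the path lies in the union of the right half-plane and the dilated disc.
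Let $\Delta$ be the disc $|s-s_0|<|s_0|/2$. On $\Delta$ we have
$\Re s\leq-|\Im s|$, and so
\begin{equation}\label{vertex}
 \Re(-sy_*)=-\xi_0\Im s+\delta\Re s\leq\min(-\xi_-\Im s,\,-\xi_+\Im s).
\end{equation}

To estimate $W_\ell$, integrate along the polygon with vertices $0$,
$e^\ell(\varepsilon-i\xi_-)$ and $e^\ell y_*$, for a small $\varepsilon>0$. On
this path $F$ is bounded uniformly in $\ell$, and $\Re(-sy)$ is largest at a
vertex. By~\eqref{vertex}, this gives~\eqref{gap1} up to an error
$O(\varepsilon)$.

For $s$ in a compact subset of the upper half of $\Delta$ and small
$\varepsilon$, rotating the path in~\eqref{laplace} shows that $W(s)$ is the
integral of $e^{-sy}F(y)$ along the ray through $\varepsilon-i\xi_+$. Hence
$W-W_\ell$ is the integral from $e^\ell y_*$ to $e^\ell(\varepsilon-i\xi_+)$
and then along this ray to infinity. By~\eqref{vertex}, this
gives~\eqref{gap2} up to an error $O(\varepsilon)$. Since $\varepsilon$ is
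arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Propositions \ref{prop:one}, \ref{prop:two}
and~\ref{prop:three}}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
Recall that $U\equiv Q^{-1}W$ at $0$, and let $s_0<0$ be close to $0$. Split
the path of integration in $Q^{-1}W$ at a point just above $s_0$. This shows
that at $s_0$, too, $U$ is equivalent to a Volterra operator applied to $W$. By
Lemmas \ref{lem:gaps} and~\ref{lem:firstgap}, there is a $\delta>0$ such that
$(w,\kappa'(w)\xi)$ is a gap of $M$ for all $w\in(1-\delta,1)$ and
$\xi\in(\xi_-,\xi_+)$.

By Proposition~\ref{prop:local} and Lemma~\ref{lem:gaps}, a gap $(R(w),\xi)$ of
$M$ with $w\neq1/e$ yields the gap $(w,|R'(w)|\xi)$. Thus, if
$w,R(w),\dots,R^n(w)$ lie in $(0,1)$ and $R^n(w)>1-\delta$, then $(w,e^\theta)$
is a gap of $M$ for all
\begin{equation}\label{band}
 \theta\in\theta_n(w)+(\log\xi_-,\log\xi_+)+\Z,\qquad\text{where }
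 \theta_n(w)=\log|(\kappa\circ R^n)'(w)|.
\end{equation}

Let $A$ be a closed interval of length less than $\log(\xi_+/\xi_-)$, and let
$I\subset(0,1)$ be an open interval. We claim that there is an open interval
$I'\subset I$ such that $(w,e^\theta)$ is a gap of $M$ for all $w\in I'$ and
$\theta\in A$. By Lemma~\ref{lem:expanding}, there are $n$ and $v\in I$ such
that $R^n$ is a diffeomorphism on $I$ and $R^n(v)=1/e$. As $w\downarrow v$, the
point $y=R^n(w)$ tends to $1/e$, so $R(y)\downarrow0$ and $R^2(y)\uparrow1$.
Since $R'(y)=e(1+\log y)$ and $R(y)$ is of order $(y-1/e)^2$, we have
\[
 |(R^2)'(y)|=|R'(R(y))|\,|R'(y)|
 =O\Bigl(|y-1/e|\log\frac1{|y-1/e|}\Bigr)\to0.
\]
So $\theta_{n+2}(w)$ is continuous immediately to the right of $v$ and tends to
$-\infty$ as $w\downarrow v$. It therefore takes every value modulo~1 there,
and the claim follows from~\eqref{band}.

Cover $[0,1]$ by finitely many intervals $A$, and apply the claim to each in
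turn, always inside the interval $I'$ found last. We obtain an open interval
over which all pairs $(w,\xi)$ are gaps. By Lemma~\ref{lem:gaps}(4), $M$ is
regular on this interval. Lemma~\ref{lem:expanding} and~\eqref{transport} now
show that $M$ is regular at $1/e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
By~\eqref{MfromH}, $H$ is regular at $1/e$. Since
$\partial J_1H\equiv\partial J_1J_\alpha B$ and the operator
$\partial J_1J_\alpha$ is elliptic, $B$ is regular at $1/e$ as well.

Choose a holomorphic coordinate $x$ near $w=1/e$, real and increasing on the
real axis, such that $R(w)=x^2$. Write the kernel in~\eqref{localB} as
$\beta(w,z)=\beta_0(x^2,z)+x\beta_1(x^2,z)$, with $\beta_0,\beta_1$ holomorphic
and $\beta_0(0,0)\neq0$. On the disc at $0$ cut along its right radius, put
$G=J_1M$. By Lemma~\ref{lem:volterra}(3), $J_{\beta_i}M\equiv V_iG$ for
Volterra operators $V_0$ and $V_1$, where $V_0$ is elliptic. Thus
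\eqref{localB} says that
\[
 (V_0G)(x^2)+x\,(V_1G)(x^2)\equiv0
\]
on the upper half-disc at $x=0$. If we replace the integration variable by its
square, the left side becomes an elliptic Volterra operator applied to the
function $x\mapsto G(x^2)$. This function is therefore regular at $0$. In other
words, $G(z)\equiv(-z)^{1/2}h_1(z)$ with $h_1$ holomorphic near $0$.

By Lemma~\ref{lem:volterra}(2), $\pi M\equiv\partial J_1G$, so it remains to
compute $J_1G$. Take the base point $-\delta$, where $\delta$ is so small that
$h_1(-v)=\sum_ka_kv^k$ converges at $v=2\delta$. Write
$(1-t)^{-1/2}=\sum_jb_jt^j$, so that $b_j=O(j^{-1/2})$. Up to a constant factor
and a regular function, $J_1G(-y)$ equals, for $0<y<\delta$,
\begin{multline*}
 \int_y^\delta\Bigl(1-\frac yv\Bigr)^{-1/2}h_1(-v)\,dv\\
 =\log\frac\delta y\,\sum_{k\geq0}a_kb_{k+1}y^{k+1}
 +\sum_{k\geq0}\sum_{j\neq k+1}a_kb_j\,
 \frac{\delta^{k+1}(y/\delta)^j-y^{k+1}}{k+1-j}.
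\end{multline*}
As $\sum_{j\neq k+1}b_j/|k+1-j|=O(k+1)$, the double series is holomorphic for
$|y|<\delta$. Hence $J_1G(z)\equiv zh_2(z)\log(-z)$ with $h_2$ holomorphic near
$0$, and differentiation gives~\eqref{tame}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
We first show that $\mu=0$, by evaluating the two integrals in~\eqref{B} at
$w=-1/(e\tau)$ and letting $\tau\to+\infty$.

In the first integral, take the rectangle with sides on the lines
$\Re z=-1/(3\tau)$, $\Re z=2$ and $\Im z=\pm1$. On it, $M(z)=O(\log\tau)$
by~\eqref{tame}. Since $C(u)=u/(T(1-T))$ and $T(u)\to\infty$ as $u\to\infty$,
we have $C(u)=O(1+|u|)$ for $\Re u\leq1/3$. Therefore
\begin{equation}\label{small}
 B\bigl(-1/(e\tau)\bigr)=O(\tau\log\tau).
\end{equation}

In the second integral, \eqref{eta} reads
$\eta=i\pi-1-\log\tau-\tau(1-z)$. For $\Re z\leq1+1/\tau$ this point lies in
the left half-plane, and Lemma~\ref{lem:Psi}(1) gives
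\[
 \Phi(w,z)=\frac{\tau e^{\tau(1-z)}}{\omega(1+\omega)},\qquad\text{where }
 \omega+\log\omega=\log\tau+\tau(1-z).
\]
The real part of $\log\tau+\tau(1-z)$ is at least $\log\tau-1$, so
$\omega\sim\log\tau+\tau(1-z)$ and $|\omega|\to\infty$, uniformly in $z$. Fix a
small $\delta>0$. Let the contour consist of the two sides of $[0,\delta]$ and
the rectangle with sides on the lines $\Re z=\delta$, $\Re z=1+1/\tau$ and
$\Im z=\pm1$, opened at the point $\delta$. On the rectangle $M(z)=O(\tau)$;
near $\delta$ this follows from~\eqref{tame}, and near $1$ from the boundedness
of $(p_n)$. Thus
\[
 p_0+B\bigl(-1/(e\tau)\bigr)=\int_0^\delta\mu(x)\,
 \frac{\tau e^{\tau(1-x)}}{\omega(1+\omega)}\,dx
 +O\bigl(\tau^2e^{(1-\delta)\tau}\bigr).
\]
Suppose that $\mu\neq0$, and let $k$ be its order of vanishing at $0$. We have
$\omega(1+\omega)\sim\tau^2(1-x)^2$ uniformly on $[0,\delta]$. Substituting
$x=y/\tau$ and using dominated convergence, we see that the right side is
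asymptotic to $\mu^{(k)}(0)\,\tau^{-k-2}e^\tau$. This
contradicts~\eqref{small}.

So $\mu=0$, and $M$ is holomorphic near $0$. By~\eqref{transport}, $M$ is then
regular on some interval $(1-\delta',1)$. The map $R$ is an increasing
bijection from $(1/e,1)$ onto $(0,1)$ with $R(w)<w$, so repeated use
of~\eqref{transport} shows that $M$ is regular at every point of $(0,1)$. Its
jump across $(0,1)$ is therefore real analytic. As the jump vanishes near $0$,
it vanishes identically, and $M$ is holomorphic on $\C\setminus\{1\}$.

Now $U$ is holomorphic on a punctured disc about $0$. Hence $QU$, and with it
$W$, can be continued along every path in a small punctured disc. It follows
that the periodic function $m$ is entire, so that $W(s)=O(1/|s|)$ uniformly for
$|\arg s|\leq\pi$. The same bound then holds for $U\equiv Q^{-1}W$. Thus $M$
has at most a simple pole at $1$. Since $M$ vanishes at infinity, we conclude
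that $M(z)=p_0/(z-1)$, that is, $p_n=p_0$ for all $n$.
\end{proof}

\end{document}
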